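# On the Feynman path integral through broken line paths for rough potentials: the sharp threshold of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Feynman's time-slicing approximation formed with the exact classical action along broken line paths. It is proved to converge to the Schrödinger propagator in the operator norm of $L^2(\mathbb R^d)$ for potentials which need not be continuous or bounded anywhere. For $d=3$ every $V\in L^p$ with $3/2<p\le 2$ is allowed, and for $d\ge4$ every $V\in H^\sigma$ with $\sigma>d/2-2$. Neither threshold can be lowered. The approximation also fails for a smooth potential tending to zero at infinity when $d\ge3$, and for a compactly supported Hölder continuous potential when $d\ge5$.

## 1. Introduction

Fix $T>0$. We consider a particle in $\mathbb R^d$ under a real potential $V(x)$, in units in which the mass and $\hbar$ equal one. The classical action of a path $\gamma$ is
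$$S(t,s;\gamma)=\int_s^t\Big(\tfrac12|\dot\gamma(u)|^2-V(\gamma(u))\Big)du,\tag{1.1}$$
and the Schrödinger equation is
$$i\partial_tu=Hu,\qquad H=-\tfrac12\nabla^2+V.\tag{1.2}$$
We write $(f,g)$ and $\|f\|$ for the inner product and the norm of $L^2=L^2(\mathbb R^d)$. The $L^p$ norm is $\|f\|_p$, the Schwartz space is $\mathcal S$, and $D=-i\nabla$. We put $U_0(t)=e^{it\nabla^2/2}$.

Feynman [4, 5] expressed the solution of (1.2) as
$$e^{-itH}f=\int e^{iS(t,0;\gamma)}f(\gamma(0))\,\mathcal D\gamma.\tag{1.3}$$
The classical way to give (1.3) a meaning is to integrate over broken lines with vertices at prescribed times, and then to refine the times. Our purpose is to find how rough $V$ may be for this prescription to be correct.

For smooth potentials the theory is well developed. Ichinose [9, 10] proved strong convergence for electromagnetic potentials with at most quadratic growth, and Kumano-go [13] treated functionals of the path as well. In [11], the starting point of this paper, Ichinose allowed polynomial growth under a convexity condition. Fujiwara [6] obtained norm convergence with classical trajectories in place of segments. Nicola [15] reduced the smoothness needed there to second derivatives lying locally uniformly in $H^{d+1}$.

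Less is known about rough potentials. Truman [18] and Elworthy and Truman [3] treated Fourier transforms of finite measures, the class of [1]. This class contains $H^\sigma$ only for $\sigma>d/2$. Nicola and Trapasso [16] proved norm convergence when the derivatives of $V$ up to order two belong to the Sjöstrand class. All these potentials are continuous.

Nelson [14] admits singular potentials, such as those in $L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$. However, he replaces the mean of $V$ along each segment by its value at an end point. This makes each step unitary, so that Trotter's formula applies, but it changes the action, as is noted in [11]. With the action (1.1) a step is not unitary, and for discontinuous $V$ it is not even clear that it is bounded.

Our results have the following features.

1. No continuity or structure of the singularities is assumed. In three dimensions every square integrable potential is covered, and so are stronger singularities.
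2. The convergence is in operator norm, for arbitrary subdivisions.
3. For $d\ge3$ we reach the scale-invariant exponents, $p=3/2$ for $d=3$ and $\sigma=d/2-2$ for $d\ge4$, and we prove that they cannot be passed.
4. We treat neither magnetic fields nor growth at infinity, so the theorems of [11] are not contained in ours.

The usual proofs show that a step of length $\tau$ has norm at most $e^{K\tau}$ and error $o(\tau)$. Our bound for the error of one step is only $\tau^\beta$, with $\beta$ possibly small, so the errors cannot simply be added. We show instead that a free wave feels few of them. This is the idea of Kato's smooth perturbations [12]. We combine it with sequences of bounded quadratic variation, a discrete form of the technique in [8] and [2].

The term linear in $V$ turns out to be a Dyson term in which $V$ has been evolved backwards by the free equation. The main part of the remainder is estimated in absolute value, after an integration by parts along the segment when the wave is slower than the segment. Our counterexamples are oscillating potentials which the backward evolution focuses. Goldberg and Visan [7] used oscillating potentials in a similar spirit to disprove dispersive estimates.

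We shall use two known theorems. The first is the Strichartz estimate (see [19]).

**Theorem 1.A.** *Let $q>2$, $2<r<\infty$ and $2/q=d(1/2-1/r)$. Then $\|U_0(t)f\|_{L^q_tL^r_x}\le C\|f\|$. The map $F\mapsto\int_0^tU_0(t-s)F(s)ds$ is bounded from $L^{q'}_tL^{r'}_x+L^1_tL^2_x$ to $L^q_tL^r_x\cap L^\infty_tL^2_x$.*

The second is a special case of Theorem 1.2 of Candy [2], a mixed-norm form of Tao's bilinear restriction theorem [17]. It is needed only for $d=2,3$.

**Theorem 1.B.** *Let $d\ge2$, $1\le q_0\le2$ and $1/q_0<(d+1)/4$. If $c>0$ is small enough, then*
$$\|U_0(t)f\cdot U_0(t)g\|_{L^{q_0}_tL^2_x}\le C\|f\|\|g\|$$
*whenever $\hat f$ and $\hat g$ are supported in cubes of side $c$ whose centres are at a distance between $1/4$ and $4$.*

For $d=1$ the same estimate holds with $q_0=2$, by Plancherel's theorem in $(t,x)$.

The theorems are stated in §2 and illustrated in §3. In §4 we give a criterion for stability. Its hypotheses are verified in §5 and §6. The proofs are completed in §7 and §8.

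## 2. Main theorems

Let $\Delta:0=t_0<t_1<\dots<t_\nu=t\le T$ be a subdivision. Put $\tau_j=t_{j+1}-t_j$ and $|\Delta|=\max\tau_j$. Let $\gamma_\Delta$ be the broken line passing through $x^{(j)}$ at time $t_j$, where $x^{(\nu)}=x$. Take $\chi\in C_0^\infty$ with $\chi(0)=1$. For $f\in C_0^\infty$ we define, as in [11],
$$K_\Delta(t)f(x)=\lim_{n\to\infty}\prod_{j=0}^{\nu-1}(2\pi i\tau_j)^{-d/2}\int e^{iS(t,0;\gamma_\Delta)}f(x^{(0)})\prod_{j=1}^{\nu-1}\chi(x^{(j)}/n)\,dx^{(0)}\cdots dx^{(\nu-1)}.\tag{2.1}$$

With $\gamma_\theta=y+\theta(x-y)$, a single step is
$$\mathcal C(\tau)f(x)=(2\pi i\tau)^{-d/2}\int\exp i\Big(\frac{|x-y|^2}{2\tau}-\tau\int_0^1V(\gamma_\theta)d\theta\Big)f(y)\,dy.$$
For $V\in L^1_{\rm loc}$ the action is defined for almost every $(x,y)$. Indeed, for every ball $\Omega$ and every $\theta\in[0,1]$,
$$\iint_{\Omega\times\Omega}|V(\gamma_\theta)|\,dx\,dy\le2^d|\Omega|\,\|V\|_{L^1(\Omega)}.\tag{2.2}$$

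Let $\mathcal F(\mathbb R^n)$ be the Banach algebra of Fourier transforms of finite complex measures, normed by the total variation of the measure.

**Assumption 2.1.** We have $V=V_1+V_2$ with real $V_1$ and $V_2$. Here $V_2=\int e^{ik\cdot x}d\mathfrak m(k)\in\mathcal F(\mathbb R^d)$, and $V_1$ satisfies one of the following.

(I) $d\le3$ and $V_1\in L^p$ with $2d/(d+1)<p\le2$.

(II) $d\ge4$ and $V_1\in H^\sigma$ with $d/2-2<\sigma<d/2$.

The upper bound on $\sigma$ is no restriction, since $\sigma$ may always be decreased. We put $\sigma=0$ in case (I) and $p=2$ in case (II), and we define
$$\epsilon=2+\sigma-\frac dp\in(0,2),\qquad\omega(\tau)=\int\min(1,\tau|k|^2)\,d|\mathfrak m|(k).$$
Note that $\omega(\tau)\to0$ as $\tau\to0$. Let $\beta_*=(d+1)/4-d/(2p)$ in case (I) and $\beta_*=\epsilon/2$ in case (II). Then $0<\beta_*\le\epsilon/2$.

The potential $V$ is infinitesimally form bounded with respect to $-\nabla^2$, and $H$ denotes the form sum.

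**Theorem 2.1.** *Suppose Assumption 2.1, and let $0<\beta<\beta_*$. There are $\rho^*>0$ and $C$ such that the following hold for $0<t\le T$ and $|\Delta|\le\rho^*$.*

*(1) The limit (2.1) exists in $L^2$ and does not depend on $\chi$. It extends to the bounded operator $K_\Delta(t)=\mathcal C(\tau_{\nu-1})\cdots\mathcal C(\tau_0)$.*

*(2) We have*
$$\|K_\Delta(t)-e^{-itH}\|_{L^2\to L^2}\le C\big(|\Delta|^\beta+\omega(|\Delta|)\big).$$

In the next theorem $\|\mathcal C(\tau)\|=\infty$ means that $\mathcal C(\tau)$ is not bounded on $L^2$.

**Theorem 2.2.** *Let $d\ge3$. Each of the following classes contains a potential $V\ge0$ for which $\|\mathcal C(\tau_n)\|\to\infty$ along a sequence $\tau_n\to0$:*

*(a) compactly supported functions belonging to $L^p$ for all $1\le p<d/2$;*

*(b) if $d\ge5$, compactly supported functions belonging to the Hölder space $C^\sigma$ for all $0<\sigma<d/2-2$;*

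*(c) smooth functions tending to zero at infinity and belonging to $L^p$ for all $p>d/(d-2)$.*

*For such a $V$ it is false that the operators $K_\Delta(t)$ are bounded for small $|\Delta|$ and converge strongly to a unitary operator for each $t\in(0,T]$.*

**Remark 2.1.** By (a), the exponent $3/2$ in Theorem 2.1 is optimal for $d=3$. The exponent $d/2-2$ is optimal for $d=4$ by (a) and Sobolev's embedding, and for $d\ge5$ by (b). By (c), the class $\mathcal F$ in Assumption 2.1 cannot be replaced by $L^\infty$ when $d\ge3$.

**Remark 2.2.** The potentials in (b) and (c) are bounded and continuous, so Nelson's approximation converges for them. Thus the exact action and its Riemann sum do not always define the same path integral.

**Remark 2.3.** We do not decide the critical exponents themselves. Nor do we decide the case of a general $V\in L^p(\mathbb R^3)$ with $2<p\le3$, where only the behaviour at infinity is in question.

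## 3. Examples

Throughout the paper $\zeta\in C_0^\infty(\mathbb R^d)$ is radial, $0\le\zeta\le1$, $\zeta(x)=1$ for $|x|\le1/2$, and $\zeta(x)=0$ for $|x|\ge1$.

**Example 3.1.** For $d\le3$, Theorem 2.1 applies to every real $V\in L^2$. This includes wells and barriers of arbitrary measurable shape and finite volume. For $d=3$ the error is $O(|\Delta|^\beta)$ for every $\beta<1/4$.

**Example 3.2.** Let $d=3$ and $0<b<2$. Then $\zeta(x)|x|^{-b}\in L^p$ for $p<3/b$, and $(1-\zeta(x))|x|^{-b}\in\mathcal F$. Hence all finite sums $\sum Z_n|x-x_n|^{-b}$ are covered, whatever the signs of the $Z_n$. For $b\ge3/2$ they are not locally square integrable. The sum $\sum2^{-n}\zeta(x-x_n)|x-x_n|^{-b}$ with $\{x_n\}$ dense is covered too, although it is unbounded on every open set.

**Example 3.3.** Let $d\ge5$. The path integral converges for all compactly supported $V\in C^\sigma$ if $\sigma>d/2-2$, and not for all of them if $\sigma<d/2-2$.

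## 4. Stability of products of $\mathcal C(\tau)$

In §§4–7 we suppose Assumption 2.1 and write $U(t)=e^{-itH}$. The constants implied by $\lesssim$ may depend on $d,p,\sigma,\beta,T$ and $V$. Define
$$\frac1m=\frac1p-\frac\sigma d,\qquad q=\frac{4m}d,\qquad r=\frac{2m}{m-1}.$$
Then $\|W\|_m\lesssim\||D|^\sigma W\|_p$ by Sobolev's inequality. The pair $(q,r)$ satisfies the hypotheses of Theorem 1.A, and
$$\frac1m+\frac2r=1,\qquad1-\frac2q=\frac\epsilon2.$$

**Definition 4.1.** A family of operators $E(\tau)$ is *of order $\beta$* if
$$\sum_j\big|\big(E(\tau_j)U_0(t_j)f,\,U_0(t_j+\tau_j)g\big)\big|\lesssim N^{-\beta}\|f\|\|g\|\tag{4.1}$$
for all sufficiently large $N\in\{1,2,4,\dots\}$ and all non-overlapping intervals $[t_j,t_j+\tau_j]\subset[0,T]$ with $1/(2N)<\tau_j\le1/N$.

There are at most $2TN$ such intervals. It suffices to check (4.1) for $f,g\in\mathcal S$. Taking one interval gives $\|E(\tau)\|\lesssim\tau^\beta$.

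For a finite sequence $w=(w_j)$ in $L^2$ we put
$$\operatorname{var}w=\sup_{j_0<j_1<\cdots}\Big(\sum_n\|w_{j_{n+1}}-w_{j_n}\|^2\Big)^{1/2},\qquad\|w\|_*=\max_j\|w_j\|+\operatorname{var}w.$$
We also write $G_W(\tau)=\int_0^\tau U_0(\tau-s)WU_0(s)\,ds$.

**Lemma 4.2.** *(1) For every increasing sequence $t_j$ in $[0,T]$ we have $\|(U_0(-t_j)U(t_j)f)_j\|_*\lesssim\|f\|$.*

*(2) The family $E_0(\tau)=U(\tau)-U_0(\tau)+iG_V(\tau)$ is of order $\epsilon/2$.*

*Proof.* Let $Y=L^r\cap L^2$, $Y'=L^{r'}+L^2$ and $\|u\|_I=\|u\|_{L^q(I;Y)}$. Hölder's inequality gives
$$\|Vu\|_{L^{q'}(I;Y')}\lesssim|I|^{\epsilon/2}\|u\|_I.\tag{4.2}$$
By Theorem 1.A the equation
$$u(t)=U_0(t)f-i\int_0^tU_0(t-s)Vu(s)\,ds$$
is therefore solved by iteration on short intervals, as in [19].

The solution is $U(t)f$. For bounded $V$ this is Duhamel's formula. In general we truncate $V_1$. The truncations converge in $L^m$, so the solutions converge and the Hamiltonians converge in the norm resolvent sense. Consequently, for small $\tau$,
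$$\|Uf\|_{[0,T]}\lesssim\|f\|,\qquad\|(U-U_0)f\|_{[0,\tau]}\lesssim\tau^{\epsilon/2}\|U_0f\|_{[0,\tau]}.\tag{4.3}$$

The increment of $U_0(-t)U(t)f$ over an interval $I$ has norm $\lesssim\|VUf\|_{L^{q'}(I;Y')}$. The $q'$-th powers of these quantities are additive in $I$, and $q'<2$. This proves (1).

Next, $E_0(\tau)=-i\int_0^\tau U_0(\tau-s)V(U(s)-U_0(s))\,ds$. By (4.2) and (4.3), the $j$-th term in (4.1) is $\lesssim N^{-\epsilon}\|U_0f\|_{I_j}\|U_0g\|_{I_j}$, where $I_j=[t_j,t_j+\tau_j]$. By Hölder's inequality in $j$ the sum is $\lesssim N^{-\epsilon}N^{1-2/q}\|f\|\|g\|$. This proves (2). ∎

The next lemma uses the dyadic argument of Rademacher and Menshov.

**Lemma 4.3.** *Let $A_0,\dots,A_{n-1}$ be bounded operators with $\sum_j|(A_jf,g)|\le\eta\|f\|\|g\|$ for all $f,g$. Then for all sequences $(f_j)$ and $(g_j)$,*
$$\sum_j|(A_jf_j,g_j)|\le C\eta(\log2n)^2\|(f_j)\|_*\|(g_j)\|_*.$$

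*Proof.* Suppose first that $f_j=f^{a(j)}$ and $g_j=g^{b(j)}$, where $\sum_a\|f^a\|^2\le1$ and $\sum_b\|g^b\|^2\le1$. With independent random signs $e_a$ and $e'_b$ we have
$$(A_jf_j,g_j)=\mathbb E\Big[e_{a(j)}e'_{b(j)}\Big(A_j\sum_ae_af^a,\sum_be'_bg^b\Big)\Big].$$
Hence the sum is at most $\eta$.

In general let $[j]_l$ be the largest multiple of $2^l$ not exceeding $j$. Then
$$f_j=f_0+\sum_{l:\,2^l<n}\big(f_{[j]_l}-f_{[j]_{l+1}}\big).$$
The $l$-th term is constant on blocks of length $2^l$, and its nonzero values are increments of $(f_j)$ over non-overlapping intervals. So each term, divided by $\|(f_j)\|_*$, has the form just treated. Decomposing $(g_j)$ in the same way finishes the proof. ∎

**Proposition 4.4.** *Suppose $\mathcal C(\tau)=U(\tau)+E'(\tau)+E''(\tau)$, where $E'$ is of order $\beta_1$ and $\|E''(\tau)\|\le\tau\omega_1(\tau)$. Assume that $\omega_1$ is nondecreasing and $\omega_1(+0)=0$. Then for $0<\beta<\beta_1$ and small $|\Delta|$,*
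$$\|\mathcal C(\tau_{\nu-1})\cdots\mathcal C(\tau_0)-U(t)\|\lesssim|\Delta|^\beta+\omega_1(|\Delta|).$$

*Proof.* Let $J_N$ be the set of $j$ with $1/(2N)<\tau_j\le1/N$, and let $A_j=U(-t_{j+1})E'(\tau_j)U(t_j)$. Apply Lemma 4.3 to the operators $U_0(-t_{j+1})E'(\tau_j)U_0(t_j)$ and to the sequences of Lemma 4.2 (1). We get
$$\sum_{j\in J_N}|(A_jf,g)|\lesssim N^{-\beta_1}(\log2N)^2\|f\|\|g\|.$$
Apply Lemma 4.3 once more, now to the $A_j$, and sum over $N>1/(2|\Delta|)$. Adding the contribution of $E''$, we find that $B_j=U(-t_{j+1})\mathcal C(\tau_j)U(t_j)-1$ satisfies
$$\sum_j|(B_jf_j,g_j)|\le\eta\|(f_j)\|_*\|(g_j)\|_*,\qquad\eta\lesssim|\Delta|^\beta+\omega_1(|\Delta|).\tag{4.4}$$

Let $w_0=f$ and $w_{j+1}=w_j+B_jw_j$. Take $j_0<j_1<\cdots$ and vectors $g^n$ with $\sum\|g^n\|^2\le1$. Put $g_j=g^n$ for $j_n\le j<j_{n+1}$, and $g_j=0$ for the other $j$. Then $\|(g_j)\|_*\le3$, and
$$\sum_n(w_{j_{n+1}}-w_{j_n},g^n)=\sum_j(B_jw_j,g_j).$$
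By (4.4) and duality,
$$\operatorname{var}w\le3\eta\|w\|_*\le3\eta(\|f\|+2\operatorname{var}w).$$
If $\eta\le1/12$, this gives $\|w_\nu-f\|\le\operatorname{var}w\le6\eta\|f\|$. Since $w_\nu=U(-t)\mathcal C(\tau_{\nu-1})\cdots\mathcal C(\tau_0)f$, the proposition follows. ∎

## 5. Consistency of $\mathcal C(\tau)$: the linear term

Let $\mathcal T_\tau[b]$ be the operator with kernel $(2\pi i\tau)^{-d/2}e^{i|x-y|^2/2\tau}b(x,y)$, understood at first as a form on $\mathcal S$. Put $\phi_W=\tau\int_0^1W(\gamma_\theta)d\theta$, so that $\mathcal C(\tau)=\mathcal T_\tau[e^{-i\phi_V}]$.

If $F=\int e^{i(k\cdot x+k'\cdot y)}d\mathfrak n(k,k')\in\mathcal F(\mathbb R^{2d})$, then
$$\mathcal T_\tau[Fb]=\int e^{ik\cdot x}\,\mathcal T_\tau[b]\,e^{ik'\cdot x}\,d\mathfrak n,\qquad\|\mathcal T_\tau[Fb]\|\le\|F\|_{\mathcal F}\|\mathcal T_\tau[b]\|.\tag{5.1}$$

**Lemma 5.1.** *For $W\in L^p+L^\infty$ and $0\le\theta\le1$ we have*
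$$\mathcal T_\tau[W(\gamma_\theta)]=U_0((1-\theta)\tau)\,W^\theta\,U_0(\theta\tau),$$
*where $W^\theta=U_0(-\theta(1-\theta)\tau)W$ acts by multiplication.*

*Proof.* Tested on $f,g\in\mathcal S$, each side is the value of $W$ on a Schwartz function. So it suffices to take $W=e^{ik\cdot x}$. The left side is then $e^{i\theta k\cdot x}U_0(\tau)e^{i(1-\theta)k\cdot x}$. Both sides map $e^{i\xi\cdot x}$ to a multiple of $e^{i(\xi+k)\cdot x}$. The multiples agree because
$$|\xi+(1-\theta)k|^2=\theta|\xi|^2+(1-\theta)|\xi+k|^2-\theta(1-\theta)|k|^2.\qquad∎$$

**Lemma 5.2.** *Let $\sigma_0>\sigma_*:=\max(d/2-2,-1/2)$, $u=U_0(t)f$ and $u'=U_0(t)g$. Then*
$$\int_0^T\|u\overline{u'}\|_{H^{-\sigma_0}}dt\le C\|f\|\|g\|.$$

*Proof.* Let $d\ge4$. We may assume $\sigma_0<d/2$. Then $L^{m_0'}\subset H^{-\sigma_0}$, where $1/m_0=1/2-\sigma_0/d<2/d$. The estimate follows from Hölder's inequality and Theorem 1.A with exponents $(4m_0/d,2m_0')$.

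Let $d\le3$. The frequencies $|\xi|<1$ are controlled by $\|u\overline{u'}\|_1\le\|f\|\|g\|$. For the frequencies $\lambda\le|\xi|<2\lambda$, with $\lambda\ge1$ dyadic, split $\hat f$ and $\hat g$ along a grid of cubes of side $c\lambda$. Only pairs of cubes whose centres are at a distance between $\lambda/4$ and $4\lambda$ contribute, and each cube belongs to boundedly many such pairs.

By Theorem 1.B, scaling and the Cauchy–Schwarz inequality, this part of $u\overline{u'}$ has $L_t^{q_0}L_x^2$ norm at most $C\lambda^{d/2-2/q_0}\|f\|\|g\|$. For $d=1$ the exponent is $-1/2$. For $d=2,3$ it tends to $-1/2$ as $1/q_0\uparrow(d+1)/4$. So we can choose $q_0$ for which $\sum_\lambda\lambda^{-\sigma_0+d/2-2/q_0}$ converges. ∎

**Proposition 5.3.** *Let $E_l(\tau)=\mathcal T_\tau[\phi_{V_l}]-G_{V_l}(\tau)$ for $l=1,2$. Then $E_1$ is of order $\beta$ for every $0<\beta<\beta_*$, and $\|E_2(\tau)\|\le2\tau\omega(\tau)$.*

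*Proof.* By Lemma 5.1,
$$E_l(\tau)=\int_0^\tau U_0(\tau-s)\,\Big\{\big(U_0(-s(\tau-s)/\tau)-1\big)V_l\Big\}\,U_0(s)\,ds.\tag{5.2}$$
For $l=2$ the function in braces is bounded by $2\omega(\tau)$.

We have $V_1\in H^{\sigma_*+2\beta_*}$. In case (II) this is the assumption, and in case (I) it is the embedding $L^p\subset H^{d/2-d/p}$. Put $\sigma_0=\sigma_*+2(\beta_*-\beta)$. For $l=1$ the function in braces has $H^{\sigma_0}$ norm $\lesssim\tau^\beta$, because $|e^{is|k|^2/2}-1|\le2(s|k|^2)^\beta$. Hence the left side of (4.1) is $\lesssim N^{-\beta}\int_0^T\|u\overline{u'}\|_{H^{-\sigma_0}}dt$, and Lemma 5.2 applies. ∎

## 6. Consistency of $\mathcal C(\tau)$: the remainder

Put $\mathcal R(u)=e^{-iu}-1+iu$. This section is devoted to the main estimate of the paper.

**Proposition 6.1.** *The family $\mathcal T_\tau[\mathcal R(\phi_{V_1})]$ is of order $\beta$ for every $0<\beta<\beta_*$.*

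Fix $N$ and intervals as in Definition 4.1. Dilate space by $N^{1/2}$ and time by $N$. The potential $V_1$ becomes $v(x)=N^{-1}V_1(N^{-1/2}x)$, and
$$\||D|^\sigma v\|_p\lesssim\delta:=N^{-\epsilon/2}.$$
The $j$-th step now has length $a=N\tau_j\in(1/2,1]$. We write
$$w=x-y,\qquad\phi=a\int_0^1v(\gamma_\theta)d\theta,\qquad B[b](f,g)=\int(\mathcal T_a[b]f)\,g\,dx.$$
The form $B$ is bilinear. Both $B$ and $\phi$ depend on $j$ through $a$, and all estimates will be uniform in $a$.

Let $f,g\in\mathcal S$ have norm one. Put $f_j=U_0(s_j)f$ and $g_j=U_0(s'_j)g$, where $s_j=Nt_j$ and $s'_j=-N(t_j+\tau_j)$. Each of $\{s_j\}$ and $\{s_j'\}$ consists of at most $2TN$ points at mutual distances at least $1/2$. Nothing else about them will be used.

Let $\ell_N=\log2N$ if $d\ge2$, and $\ell_N=N^{1/2}$ if $d=1$. We shall prove
$$\sum_j|B[\mathcal R(\phi)](f_j,g_j)|\lesssim(\delta+\delta^p\ell_N)\log2N.\tag{6.1}$$
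After replacing $g$ by $\bar g$, this gives Proposition 6.1. Indeed $\beta_*\le\epsilon/2$ and $p>1$, while for $d=1$ we have $\delta^p\ell_N=N^{1-p}$ and $\beta_*=(p-1)/(2p)$.

We decompose according to the length $L$ of the segment and the speed $\kappa L$ of the wave. The numbers $L$ and $1/\kappa$ run over $1,2,4,\dots$. Put
$$\psi_1(w)=\zeta(w/2),\qquad\psi_L(w)=\zeta(w/2L)-\zeta(w/L)\quad(L\ge2).$$
Then $\sum\psi_L=1$, and $\psi_L$ is supported in $A_L$, where $A_1=\{|w|\le2\}$ and $A_L=\{L/2\le|w|\le2L\}$ for $L\ge2$.

Let $\kappa_L=\max(L^{-2},N^{-1})$. We consider only pairs $(\kappa,L)$ with $\kappa_L\le\kappa\le1$, and we write $\mu=\kappa L$. For given $L$ define
$$Q_\kappa=1-\zeta(D/\mu),\qquad Q_{\kappa_L/2}=1,\qquad P_\kappa=Q_{\kappa/2}-Q_\kappa.$$
The operators $Q_\kappa$, $Q_{\kappa/2}$ and $(D/\mu)^\alpha P_\kappa$ with $|\alpha|\le d+1$ are said to be *of type* $(\kappa,L)$. Each is a convolution with a measure of bounded mass. Unless $\kappa=\kappa_L$, its symbol vanishes for $|\xi|\le\mu/4$.

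**Lemma 6.2.** *Fix $\kappa$ and $z\in\mathbb R^d$. Let $\Pi_L$ be of type $(\kappa,L)$. Let $\Omega_L\subset\{|x-z|\le2L\}$ be measurable sets such that no point lies in more than three of them. Then*
$$\sum_j\sum_L\|\Pi_Lf_j\|^2_{L^2(\Omega_L)}\lesssim\ell_N/\kappa.$$
*The same holds for $g_j$.*

*Proof.* Let $\mathcal Au=(1_{\Omega_L}\Pi_Lu)_L$. We have $|\Pi_Lu|\lesssim|u|+u^*$, where $u^*$ is the Hardy–Littlewood maximal function. Hence $\mathcal A$ is bounded from $L^2$ to $\ell^2(L^2)$. This proves the lemma if $\kappa=1/N$.

Let $\kappa>1/N$. By the $TT^*$ argument and Schur's test, the sum is at most
$$\max_j\sum_{j'}\|\mathcal AU_0(s_j-s_{j'})\mathcal A^*\|.\tag{6.2}$$

The equality $\kappa=\kappa_L$ can hold only for $L=\kappa^{-1/2}$, and we treat this component of $\mathcal A$ separately. The kernel of $\Pi_LU_0(t)\Pi_L^*$ is $O(|t|^{-d/2})$. So for this component
$$\|\mathcal AU_0(t)\mathcal A^*\|\lesssim\min\big(1,(L^2/|t|)^{d/2}\big),$$
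and (6.2) is $\lesssim L^2\ell_N=\ell_N/\kappa$.

For the other components let $L\ge L'$ and $\mu=\kappa L$. The symbol of $\Pi_L\Pi_{L'}^*$ is supported in $|\xi|\ge\mu/4$, and its derivatives of order $n$ are $O(|\xi|^{-n})$. If $|t|\ge32/\kappa$ and $|x|\le4L$, the gradient in $\xi$ of $x\cdot\xi-t|\xi|^2/2$ has length at least $|t||\xi|/2$ on this support.

Integrating by parts $d+2$ times, we see that the kernel of $\Pi_LU_0(t)\Pi_{L'}^*$ is $O(\mu^d(|t|\mu^2)^{-d-2})$ on $\Omega_L\times\Omega_{L'}$. Since $\kappa L^2\ge1$, the corresponding block of $\mathcal AU_0(t)\mathcal A^*$ has norm
$$\lesssim(LL')^{d/2}\mu^d(|t|\mu^2)^{-d-2}\le(L'/L)^{d/2}(\kappa|t|)^{-2}.$$
Schur's test in $(L,L')$ gives $\|\mathcal AU_0(t)\mathcal A^*\|\lesssim\min(1,(\kappa|t|)^{-2})$. Hence (6.2) is $\lesssim1/\kappa$. ∎

Next we separate a smooth part of the phase. Write $\tilde\theta=\theta(1-\theta)$, and fix an integer $n_0\ge2/\epsilon$. In case (I) put $v_\theta^\flat=0$. In case (II) put
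$$v^\flat_\theta=\zeta(D/\lambda(\theta))v,\qquad\lambda(\theta)=(8n_0)^{-1}\tilde\theta^{-1/2}.$$
In both cases let $v_\theta=v-v_\theta^\flat$ and $\dot v_\theta=\tilde\theta\,\partial_\theta v_\theta$. These functions are real. In case (II) the spectra of $v_\theta$ and $\dot v_\theta$ lie in $|\xi|\ge\lambda(\theta)/2$, and $d/2-\sigma=2-\epsilon>0$. By Plancherel's theorem and the Cauchy–Schwarz inequality,
$$\|v_\theta\|_p+\|\dot v_\theta\|_p\lesssim\delta\,\tilde\theta^{\sigma/2},\qquad\|v_\theta^\flat\|_{\mathcal F}\lesssim\delta\,\tilde\theta^{-1+\epsilon/2}.\tag{6.3}$$
In case (I) these bounds are trivial.

For $0\le h\le1/2$ define
$$\phi_h^\flat=a\int_0^1v^\flat_{\max(\theta,h)}(\gamma_\theta)d\theta,\qquad\phi_h=\phi-\phi_h^\flat,\qquad b_h=e^{-i\phi_h^\flat}\mathcal R(\phi_h).$$
The function $b_0$ is symmetric in $x$ and $y$. By (6.3), in $\mathcal F(\mathbb R^{2d})$ we have
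$$\|\phi_h^\flat\|_{\mathcal F}\lesssim\delta,\qquad\|\phi^\flat_h-\phi_0^\flat\|_{\mathcal F}\lesssim\delta h^{\epsilon/2}.\tag{6.4}$$

**Lemma 6.3.** *If $\Pi$ and $\Pi'$ are of type $(\kappa,L)$, then*
$$\sum_j|B[\mathcal R(\phi)-b_0](f_j,g_j)|\lesssim\delta,\qquad\sum_j|B[\psi_L(b_h-b_0)](\Pi f_j,\Pi'g_j)|\lesssim\delta h^{\epsilon/2}.$$

*Proof.* In case (I) both sums vanish, so we consider case (II). Let $Z(u)=\|U_0(t)u\|_{L^q([0,1];L^r)}$. This norm is unchanged when $u$ is multiplied by $e^{ik\cdot x}$, and $Z(\Pi u)\lesssim Z(u)$. By Hölder's inequality in $j$ and Theorem 1.A,
$$\sum_jZ(f_j)^2+\sum_jZ(g_j)^2\lesssim N^{1-2/q}=\delta^{-1}.\tag{6.5}$$

Let $\Phi=\int_0^1W_\theta(\gamma_\theta)d\theta$ with $\||D|^\sigma W_\theta\|\lesssim\delta$. By Sobolev's inequality, $\|U_0(s)W_\theta\|_m\lesssim\delta$ for all $s$. Lemma 5.1, Hölder's inequality and (5.1) then give
$$|B[F\Phi](u,u')|\lesssim\delta\|F\|_{\mathcal F}Z(u)Z(u')\qquad(F\in\mathcal F(\mathbb R^{2d})).\tag{6.6}$$

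The function $\Gamma(\varphi)=e^{-i\varphi}\mathcal R(\phi-\varphi)$ has derivative $(\phi-\varphi)e^{-i\varphi}$. Hence, with $\varphi_s=(1-s)\varphi_0+s\varphi_1$,
$$\Gamma(\varphi_1)-\Gamma(\varphi_0)=\int_0^1(\varphi_1-\varphi_0)e^{-i\varphi_s}(\phi-\varphi_s)\,ds.$$
We use this for $(\varphi_0,\varphi_1)=(0,\phi_0^\flat)$ and for $(\varphi_0,\varphi_1)=(\phi_0^\flat,\phi_h^\flat)$. In both cases $\phi-\varphi_s$ has the form of $\Phi$, and $\|e^{-i\varphi_s}\|_{\mathcal F}\lesssim1$. Also $\|\psi_L(x-y)\|_{\mathcal F}\lesssim1$. The lemma follows from (6.4)–(6.6). ∎

Let $\epsilon_1=p\epsilon/4$, so that $p+\sigma p/2=d/2+2\epsilon_1$. Define
$$\rho_\theta=(|v_\theta|+|\dot v_\theta|)^p\,\tilde\theta^{\,p-1-\epsilon_1},\qquad M(x,y)=\int_0^1\rho_\theta(\gamma_\theta)d\theta,$$
$$M_h(x,y)=h^{p-1}\int_0^h|v_h(\gamma_\theta)|^pd\theta+h^p|v_h(y)|^p.$$
These functions do not depend on $j$. By (6.3),
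$$\iint\tilde\theta^{-d/2}\rho_\theta(z)\,dz\,d\theta\lesssim\delta^p\int_0^1\tilde\theta^{-1+\epsilon_1}d\theta\lesssim\delta^p,\qquad h^{p-d/2}\|v_h\|_p^p\lesssim\delta^ph^{2\epsilon_1}.\tag{6.7}$$

Let $\mathcal D=w\cdot\nabla_y$. This is differentiation along the segment, and it costs no regularity of $v$.

**Lemma 6.4.** *We have $|b_0|\lesssim M$. For $0<h\le1/2$,*
$$|\mathcal R(\phi_h)|+h|\mathcal D\mathcal R(\phi_h)|\lesssim M+M_h.$$

*Proof.* For smooth $W$ we have $\mathcal D[W(\gamma_\theta)]=(1-\theta)\frac d{d\theta}W(\gamma_\theta)$. An integration by parts in $\theta$ gives
$$\mathcal D\phi_h=\phi_h-av_h(y)-a\int_h^1\theta^{-1}\dot v_\theta(\gamma_\theta)d\theta.\tag{6.8}$$
This formula and the chain rule $\mathcal D\mathcal R(\phi_h)=\mathcal R'(\phi_h)\mathcal D\phi_h$ hold for our $v$ in the sense of distributions. To see this, mollify $v$, and use (2.2) and the fact that $\mathcal R'$ is bounded and continuous.

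Consequently
$$|\phi_h|+h|\mathcal D\phi_h|\lesssim\int_0^1(|v_\theta|+|\dot v_\theta|)(\gamma_\theta)d\theta+\int_0^h|v_h(\gamma_\theta)|d\theta+h|v_h(y)|.$$
The first term on the right also bounds $|\phi_0|$. By Hölder's inequality its $p$-th power is $\lesssim M$, since $\tilde\theta^{-1+\epsilon_1/(p-1)}$ is integrable. The $p$-th powers of the other two terms are $\lesssim M_h$. It remains to note that $|\mathcal R(u)|\lesssim|u|^p$ and $|\mathcal R'(u)|\lesssim|u|^{p-1}$ for real $u$. ∎

From now on, given $(\kappa,L)$, we take
$$h=\frac1{2\kappa L^2}=\frac1{2\mu L}\le\frac12.$$
For fixed $\kappa$ and any $c>0$ we have $\sum_Lh^c\le C_c$. For a function $F\ge0$ we write
$$I_L[F](u,u')=\iint_{x-y\in A_L}F(x,y)\,|u(y)|\,|u'(x)|\,dx\,dy.$$

**Lemma 6.5.** *Fix $\kappa$. Let $\Pi_L$ and $\Pi'_L$ be of type $(\kappa,L)$, and let $|\alpha|\le1$. Then*
$$\sum_{j,L}I_L[M](\Pi_Lf_j,\Pi'_Lg_j)\lesssim\delta^p\ell_N/\kappa,\tag{6.9}$$
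$$\sum_{j,L}I_L[M_h]\big((D/\mu)^\alpha P_\kappa f_j,\Pi'_Lg_j\big)\lesssim\delta^p\ell_N/\kappa.\tag{6.10}$$

*Proof.* Use $z=\gamma_\theta$ and $w$ as variables. Then $y=z-\theta w$ and $x=z+(1-\theta)w$, and the Jacobian is one. The Cauchy–Schwarz inequality in $w$ gives
$$I_L[M](u,u')\le\iint\tilde\theta^{-d/2}\rho_\theta(z)\,\|u\|_{L^2(z-\theta A_L)}\|u'\|_{L^2(z+(1-\theta)A_L)}\,dz\,d\theta.$$
For fixed $(z,\theta)$ both families of sets satisfy the hypotheses of Lemma 6.2. The Cauchy–Schwarz inequality in $(j,L)$ and (6.7) yield (6.9).

In $M_h$ only $0\le\theta\le h$ occurs. Then $|y-z|\le2hL=1/\mu\le L$. Let $\Omega$ be the ball of radius $2L$ about $z$, and let $u_\alpha=(D/\mu)^\alpha P_\kappa f_j$. Sobolev's inequality on a ball of radius $1/\mu$ gives, for $|\alpha|\le1$,
$$\sup_{|y-z|\le1/\mu}|u_\alpha(y)|\lesssim\mu^{d/2}\sum_{|\alpha'|\le d+1}\|u_{\alpha'}\|_{L^2(\Omega)}.$$
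Since $1-\theta\ge1/2$, we also have
$$\int_{A_L}|u'(z+(1-\theta)w)|\,dw\lesssim L^{d/2}\|u'\|_{L^2(\Omega)}.$$
As $\mu L=1/(2h)$, it follows that
$$I_L[M_h](u_\alpha,u')\lesssim h^{p-d/2}\int|v_h(z)|^p\sum_{|\alpha'|\le d+1}\|u_{\alpha'}\|_{L^2(\Omega)}\|u'\|_{L^2(\Omega)}\,dz.$$
Take $u'=\Pi'_Lg_j$ and sum over $j$, using Lemma 6.2 for the single set $\Omega$. By (6.7) the result is $\lesssim h^{2\epsilon_1}\delta^p\ell_N/\kappa$. Summation over $L$ gives (6.10). ∎

The factor $1/\kappa$ in Lemma 6.5 is the number of steps which a slow wave spends near a segment. The next lemma compensates for it.

**Lemma 6.6.** *For $L\ge2$ and $u,u'\in\mathcal S$,*
$$|B[\psi_Lb_h](u,u')|\lesssim\kappa\sum_{|\alpha|\le1}I_L[M+M_h]\big((D/\mu)^\alpha u,u'\big).$$

*Proof.* Let $F=\sum_{n<n_0}(-i\phi_h^\flat)^n/n!$. By (6.4) we have $\|F\|_{\mathcal F}\lesssim1$ and
$$|e^{-i\phi_h^\flat}-F|\lesssim\delta^{n_0}\le1/N\le\kappa.$$
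By Lemma 6.4 we may therefore replace $e^{-i\phi_h^\flat}$ by $F$.

In case (II) the frequencies of $\phi_h^\flat$ in the variable $y$ have length at most
$$\sup_\theta\,(1-\theta)\lambda(\max(\theta,h))\le(8n_0)^{-1}(2/h)^{1/2}\le L/(4n_0).$$
In case (I) we have $F=1$. In both cases $F$ is a superposition, with bounded total mass, of exponentials $e^{i(k\cdot x+k'\cdot y)}$ with $|k'|\le L/4$. It suffices to treat one of them.

The phase is then $\Psi=|w|^2/(2a)+k\cdot x+k'\cdot y$. On $A_L$ we have
$$\Lambda:=-\mathcal D\Psi=|w|^2/a-k'\cdot w\ge L^2/8,\qquad|\psi_L/\Lambda|+|\mathcal D(\psi_L/\Lambda)|\lesssim L^{-2}=2\kappa h.$$
Write $e^{i\Psi}=i\Lambda^{-1}\mathcal De^{i\Psi}$ and integrate by parts in $y$. The transpose of $\mathcal D$ is $d-\mathcal D$, and $|\mathcal Du|\le2L|\nabla u|=|\nabla u|/(h\mu)$. So the integral is bounded by a constant times
$$\kappa\iint_{x-y\in A_L}\big(|\mathcal R(\phi_h)|+h|\mathcal D\mathcal R(\phi_h)|\big)\big(|u|+|\nabla u|/\mu\big)(y)\,|u'(x)|\,dx\,dy.$$
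Lemma 6.4 completes the proof. ∎

*Proof of Proposition 6.1.* We prove (6.1). By Lemma 6.3 we may replace $\mathcal R(\phi)$ by $b_0$. By dominated convergence $B[b_0]=\sum_LB_L$, where $B_L=B[\psi_Lb_0]$. For $L\ge2$ we use the telescoping identity
$$B_L(f_j,g_j)=B_L(Q_1f_j,Q_1g_j)+\sum_{\kappa_L\le\kappa\le1}\big\{B_L(P_\kappa f_j,Q_{\kappa/2}g_j)+B_L(Q_\kappa f_j,P_\kappa g_j)\big\}.$$

The terms $B_L(Q_1f_j,Q_1g_j)$ and $B_1(f_j,g_j)$ are estimated by $|b_0|\lesssim M$ and by (6.9) with $\kappa=1$. Here we use that the identity operator is of type $(1,1)$. Their total is $\lesssim\delta^p\ell_N$.

Now fix $\kappa$ and consider the terms $B_L(P_\kappa f_j,Q_{\kappa/2}g_j)$. By Lemma 6.3, replacing $b_0$ by $b_h$ in them costs $\lesssim\delta\sum_Lh^{\epsilon/2}\lesssim\delta$ in total. After this replacement, Lemmas 6.6 and 6.5 bound their sum over $j$ and $L$ by a constant times
$$\kappa\cdot\delta^p\ell_N/\kappa=\delta^p\ell_N.$$
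Since $B_L$ is symmetric, the terms $B_L(Q_\kappa f_j,P_\kappa g_j)$ are treated in the same way, with $f$ and $g$ exchanged. There are $1+\log_2N$ values of $\kappa$, and (6.1) follows. ∎

## 7. Proof of Theorem 2.1

Choose $\beta<\beta_1<\beta_*$. In this section we abbreviate $\phi_{V_l}$ to $\phi_l$. We have
$$e^{-i\phi_1-i\phi_2}=1-i\phi_1-i\phi_2+\mathcal R(\phi_1)+\mathcal R(\phi_2)+(e^{-i\phi_1}-1)(e^{-i\phi_2}-1).$$
Therefore $\mathcal C(\tau)=U(\tau)+E'(\tau)+E''(\tau)$, where
$$E'=-E_0-iE_1+\mathcal T_\tau[\mathcal R(\phi_1)],$$
$$E''=-iE_2+\mathcal T_\tau[\mathcal R(\phi_2)]+\mathcal T_\tau[(e^{-i\phi_1}-1)(e^{-i\phi_2}-1)].$$

By Lemma 4.2 and Propositions 5.3 and 6.1, the family $E'$ is of order $\beta_1$. Hölder's inequality and Theorem 1.A give $\|G_{V_1}(\tau)\|\lesssim\tau^{\epsilon/2}$. Hence
$$\|\mathcal T_\tau[e^{-i\phi_1}-1]\|=\|-iG_{V_1}-iE_1+\mathcal T_\tau[\mathcal R(\phi_1)]\|\lesssim\tau^{\beta_1}.$$
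Since $\|\phi_2\|_{\mathcal F}\le\tau\|V_2\|_{\mathcal F}$, the bound (5.1) and Proposition 5.3 give
$$\|E''(\tau)\|\lesssim\tau\big(\omega(\tau)+\tau^{\beta_1}\big).$$
So $\mathcal C(\tau)$ is bounded for small $\tau$. Proposition 4.4 gives the estimate in (2) for the product $\mathcal C(\tau_{\nu-1})\cdots\mathcal C(\tau_0)$.

It remains to identify this product with (2.1). The kernel of $\mathcal C(\tau)$ is bounded, so on $L^1\cap L^2$ its bounded extension is given by the defining integral. By Fubini's theorem the expression under the limit in (2.1) equals
$$\mathcal C(\tau_{\nu-1})\chi(\cdot/n)\,\mathcal C(\tau_{\nu-2})\cdots\chi(\cdot/n)\,\mathcal C(\tau_0)f.$$
Multiplication by $\chi(\cdot/n)$ tends strongly to the identity. This proves (1) and completes the proof. ∎

## 8. Proof of Theorem 2.2

**Lemma 8.1.** *Let $d\ge3$. There are $c>0$ and $R_0\ge1$ with the following property. Let $\tau>0$, $R\ge R_0$ and $0<A\le c$, and let $V_0$ be real with $\tau\|V_0\|_\infty\le c$. Put*
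$$W(x)=\frac A\tau\,\zeta\Big(\frac x{4R\sqrt\tau}\Big)\Big(1+\cos\Big(\frac{2|x|^2}\tau+\alpha\Big)\Big).$$
*Then there are $\alpha\in\mathbb R$ and bounded, compactly supported $f,g$ of norm one such that, for the potential $V_0+W$,*
$$|(\mathcal C(\tau)f,g)|\ge cAR^{d-2}.$$

*Proof.* By scaling we may take $\tau=1$. For a small constant $c_1$ let
$$E=\{x:\ R\le|x|\le R+c_1,\ x_1\ge|x|/2\}.$$
Take $x\in E$ and $y\in-E$, and put $w=x-y$ and $z=(x+y)/2$. Then $R\le|w|\le4R$ and $|z\cdot w|=\frac12\big||x|^2-|y|^2\big|\le2c_1|w|$. Moreover
$$|\gamma_\theta|^2=|z|^2-\frac{(z\cdot w)^2}{|w|^2}+|w|^2(\theta-\theta_*)^2,\qquad\theta_*=\frac12-\frac{z\cdot w}{|w|^2}\in\Big[\frac14,\frac34\Big].$$
Fresnel's integral therefore gives
$$J:=\int_0^1e^{2i|\gamma_\theta|^2}d\theta=\sqrt{\frac\pi2}\,\frac{e^{i\pi/4}e^{2i|z|^2}}{|w|}\big(1+O(c_1^2+R^{-1})\big).$$

The cutoff in $W$ equals one on the segment. So $\phi_{V_0+W}=\phi'+A\operatorname{Re}(e^{i\alpha}J)$, where $\phi'$ is independent of $\alpha$ and $|\phi'|\le2c$. By Taylor's formula,
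$$\frac1{2\pi}\int_0^{2\pi}e^{-i\alpha}e^{-i\phi_{V_0+W}}\,d\alpha=-\frac i2AJ\big(1+O(c)\big).$$

Now observe that
$$\tfrac12|w|^2+2|z|^2=|x|^2+|y|^2.$$
Thus the oscillation of the kernel can be cancelled by the test functions. Take
$$f=|E|^{-1/2}e^{-i|y|^2}1_{-E},\qquad g=|E|^{-1/2}e^{i|x|^2}1_E.$$
The mean of $e^{-i\alpha}(\mathcal C(1)f,g)$ over $\alpha$ is then a nonzero constant, depending only on $d$, times
$$\frac A{|E|}\iint_{E\times(-E)}\frac{1+O(c+c_1^2+R^{-1})}{|x-y|}\,dx\,dy.$$
Fix $c_1$ small, and take $c$ small and $R_0$ large. The modulus of this mean is at least a constant times $A|E|/R$, and $|E|$ is comparable to $c_1R^{d-1}$. Decreasing $c$ if necessary, we obtain the assertion for some $\alpha$. ∎

*Proof of Theorem 2.2.* We construct $V=\sum W_n$ by induction. At the $n$-th stage we apply Lemma 8.1 with $V_0=W_1+\dots+W_{n-1}$. We choose $\tau=\tau_n\le1/n$ with $\tau\|V_0\|_\infty\le c$, and we choose $A$ and $R$ with $cAR^{d-2}\ge n+1$. The lemma provides $W_n\ge0$, $f_n$ and $g_n$. The remaining freedom is used as follows.

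(a) Take $A=c$, fix $R$, and let $\tau\to0$. The support of $W_n$ shrinks to the origin, and $\|W_n\|_p\le C_n\tau^{d/(2p)-1}\to0$ for $p<d/2$.

(b) Take $R=\tau^{-1/2}$ and $A=(n+1)R^{2-d}/c$, and let $\tau\to0$. Then $W_n$ is supported in $|x|\le4$, and $\|W_n\|_{C^\sigma}\le C_{n,\sigma}\tau^{d/2-2-\sigma}\to0$ for $\sigma<d/2-2$.

(c) Fix $\tau$, take $A=(n+1)R^{2-d}/c$, and let $R\to\infty$. Then $\|W_n\|_p\le C_nR^{2-d+d/p}\to0$ for $d/(d-2)<p\le\infty$. All derivatives of $W_n$ tend to zero locally uniformly.

Each class is described by countably many seminorms, apart from the conditions on the support or the decay just verified. We make the first $n$ seminorms of $W_n$ smaller than $2^{-n}$. Then $V$ belongs to the class.

In all three cases $W_n$ also tends to zero in $L^1_{\rm loc}$ as the free parameter varies. By (2.2), for $k<n$ the number $(\mathcal C(\tau_k)f_k,g_k)$ is a Lipschitz function of the potential in the $L^1$ norm over a fixed ball. So we may also require that adding $W_n$ changes each of these numbers by at most $2^{-n}$. For the potential $V$ we obtain $|(\mathcal C(\tau_n)f_n,g_n)|\ge n$. Hence $\|\mathcal C(\tau_n)\|\to\infty$.

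Finally, suppose that the operators $K_\Delta(t)$ were bounded for small $|\Delta|$ and converged strongly to a unitary operator for each $t\in(0,T]$. Then $\mathcal C(\tau_n)$ is bounded for large $n$. By the uniform boundedness principle there is $f\in L^2$ with $\limsup\|\mathcal C(\tau_n)f\|=\infty$.

Let $\Delta_n$ be a subdivision of $[0,T]$ with first step $\tau_n$. By the assumed convergence at time $T-\tau_n$, the other steps can be taken so short that $|\Delta_n|=\tau_n$ and
$$\|K_{\Delta_n}(T)f\|\ge\tfrac12\|\mathcal C(\tau_n)f\|.$$
This contradicts the convergence at time $T$. ∎
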